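# Optimal estimation of the diffusion term of a kinetic equation under partial observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux, León and Prieur proved a central limit theorem for an estimator of the integrated diffusion matrix of a damping Hamiltonian system observed through its positions. They left optimality open. We determine the exact minimax constant when the diffusion matrix is $\alpha$-Hölder in the position and $\beta$-Hölder in the velocity. If $\alpha>1/6$ or $\beta>1/2$, the optimal variance is that of the realized covariance of the hidden velocity, which is half the variance of their estimator. If $\alpha<1/6$ and $\beta<1/2$, it is larger by the factor $1+2/\sqrt3$. A single explicit estimator attains both constants.

## 1. Introduction

Let $Z=(X,Y)\in\mathbb R^{2d}$ be the position and velocity of a particle obeying

$$dX_t=Y_t\,dt,\qquad dY_t=\sigma(Z_t)\,dW_t+b(Z_t)\,dt,\qquad Z_0=z_0, \tag{1.1}$$

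where $\sigma$ is symmetric and positive. Damping Hamiltonian systems correspond to $b=-c(x,y)y-\nabla V(x)$. Only the positions $X_{ih}$, $0\le i\le n$, $h=1/n$, are recorded. We write $a=\sigma^2$ and estimate

$$\Sigma_t=\int_0^t a(Z_s)\,ds .$$

If the velocities were recorded instead, one would use their realized covariance. Its error, multiplied by $\sqrt n$, converges stably to

$$\int_0^t\sigma(Z_s)\,d\tilde W_s\,\sigma(Z_s). \tag{1.2}$$

Here $\tilde W$ is a symmetric matrix, independent of $Z$, whose entries for $i\ge j$ are independent Brownian motions with variances $(1+\delta_{ij})t$. This requires no smoothness of $\sigma$ [11, Theorem 5.4.2]. Its efficiency is studied in [4, 16]. We measure all variances relative to that of (1.2).

The main theorem of Cattiaux, León and Prieur [2, Theorem 3.4] concerns an estimator built on disjoint double increments of $X$. It assumes that $\sigma$ has two bounded derivatives, and the relative variance is $2$. (The constant $2/3$ printed there would give $4$. Their Corollary 3.3 shows that it should read $\sqrt2/3$.) In their Section 6 they point out that optimality is an open problem.

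The other earlier results that we know are parametric. Contrasts using all double increments appear in [7, 17, 15]; for a constant scalar $\sigma$, the one in [17] has relative variance $9/8$. The closest works are those of Gloter and Gobet [8] in dimension one and of Fukasawa and Ogihara [5] in higher dimension. They prove local asymptotic mixed normality for smooth parametric families, and find that positions carry the same Fisher information as velocities.

This suggests that the optimal relative variance is $1$. We show that this is true far below the smoothness assumed in those works, and false for rougher coefficients. For uniformly elliptic $a$, $\alpha$-Hölder in $x$ and $\beta$-Hölder in $y$, the local minimax relative variance is

$$\begin{cases}1&\text{if }\alpha>1/6\ \text{ or }\ \beta>1/2,\\ \kappa:=1+2/\sqrt3&\text{if }\alpha<1/6\ \text{ and }\ \beta<1/2.\end{cases}$$

This holds in every dimension and for every drift allowed in [2]. One estimator attains both values without knowing $\alpha$, $\beta$ or $b$. We also prove a stable central limit theorem at rate $\sqrt n$ for all positive exponents.

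The thresholds come from aliasing. The velocity is only seen through its averages over the sampling intervals, so an oscillation of $a(Z_t)$ with period $h$ biases the estimator that is optimal for constant $a$. A spatial oscillation of wavelength $h|y|$ has this effect. It stays in phase with the grid for a time $h^{2/3}$, during which the velocity moves by $h^{1/3}$. An amplitude $\varepsilon$ therefore produces an error $\varepsilon h^{1/3}$, which reaches $\sqrt h$ when $\varepsilon=h^{1/6}=(h^{1/3})^{1/2}$.

Section 2 collects the tools. Section 3 states the results and proves the upper bounds, Section 4 proves the lower bounds, and Section 5 gives examples.

Two points are left aside. On the boundary between the two regions, we prove that the constant tends to $\kappa$ as the Hölder radius grows, but we do not compute it for a given radius. We also do not treat the infinite-horizon design of [2].

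## 2. Tools

Fix $\Lambda>1$, $H>0$ and $\alpha,\beta\in(0,1]$, and put $\gamma=\min(\alpha,\beta)/3$. We assume the following throughout.

- $\mathcal A_0$. The function $a$ belongs to the set $\Theta=\Theta(\alpha,\beta,H)$ of symmetric matrix functions with $\Lambda^{-1}\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$ and
$$|a(x,y)-a(x',y')|\le H(|x-x'|^\alpha+|y-y'|^\beta).$$
- $\mathcal A_1$. The drift $b$ is continuous, and $\langle y,b(x,y)+\nabla V(x)\rangle\le C(1+|y|^2+V(x))$ for some $C^1$ function $V\ge0$.

Hypotheses $\mathcal H_0$–$\mathcal H_2$ of [2] imply these with $\alpha=\beta=1$. We call $(\alpha,\beta)$ *regular* if $\alpha>1/6$ or $\beta>1/2$.

### 2.1. Stable convergence and orders of magnitude

We work on the canonical space of $Z$. Stable convergence $U_n\xrightarrow{\mathcal S}U$ means that $\mathbb E[\varphi(U_n)F]\to\mathbb E[\varphi(U)F]$ for all bounded continuous $\varphi$ and all bounded functionals $F$ of $Z$.

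We use Jacod's theorem [12, Theorem IX.7.3] in the following form. Let $M^n$ be square integrable stochastic integrals with respect to $W$. Suppose that $\langle M^n\rangle_t\to\int_0^tc_s\,ds$ and $\langle M^n,W\rangle_t\to0$ in probability, for each $t$. Then $M^n$ converges stably to a process which, given $Z$, is a centered Gaussian martingale with bracket $\int_0^t c_s\,ds$.

We write $\xi_n=O_*(r_n)$ if $\|\xi_n\|_p\le C_{p,\epsilon}n^\epsilon r_n$ for all $p<\infty$ and $\epsilon>0$, uniformly in $a\in\Theta$ and in any time parameter. Such a bound survives a maximum over $n$ terms. The symbol $o_P(1)$ is also uniform in $a\in\Theta$.

Put $\varrho=h\log^2n$ and $s^-=\max(s-\varrho,0)$.

**Lemma 2.1.** *If $\xi$ is progressively measurable, $\xi_s=O_*(1)$ and $\mathbb E[\xi_s|\mathcal F_{s^-}]=0$, then $\sup_{t\le1}|\int_0^t\xi_s\,ds|=O_*(n^{-1/2})$.*

*Proof.* Cut $[0,1]$ into intervals of length $\varrho$. The integrals over the even intervals are martingale differences of size $O_*(h)$, and so are those over the odd intervals. Apply Burkholder's inequality. An incomplete interval contributes $O_*(h)$. ∎

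### 2.2. About the s.d.e. (1.1)

Let first $b=0$. We rely on Chaudru de Raynal, Menozzi, Pesce and Zhang [3, Theorems 1.1 and 1.4(i)]. The equation is weakly well posed and has a transition density $p_t$. Let $\bar Z$ be the Gaussian solution with $a=\bar\Lambda\,\mathrm{Id}$, let $\bar p_t$ be its transition density, and put $|z|_*=|x|^{1/3}+|y|$. For $\eta\in(0,1)$ there are $\bar\Lambda$ and $C$, uniform over $\Theta$, such that for $0<t\le1$,

$$|\nabla_y^jp_t(z,\cdot)|\le Ct^{-j/2}\,\bar p_t(z,\cdot),\qquad j=0,1,2, \tag{2.1}$$

$$|\nabla_y^jp_t(z,\cdot)-\nabla_y^jp_t(z',\cdot)|\le C\,\frac{|z-z'|_*^\eta}{t^{(j+\eta)/2}}\,\big(\bar p_t(z,\cdot)+\bar p_t(z',\cdot)\big),\qquad j=0,1. \tag{2.2}$$

Only the case $t=1$ need be quoted. The others follow by scaling, since $a(t^{3/2}x,t^{1/2}y)$ belongs to $\Theta$.

The next lemma disposes of the drift.

**Lemma 2.2.** *Equation (1.1) has a unique law $\mathbb P_{a,b}$ on $[0,1]$. Moreover:*

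*(i) for each $\eta>0$ there is $b'\in C_c^\infty$, independent of $H$, with $\sup_{a\in\Theta}\|\mathbb P_{a,b}-\mathbb P_{a,b'}\|_{TV}\le\eta$;*

*(ii) if $b$ is bounded, then $\mathbb P_{a,b}(E)\le C\,\mathbb P_{a,0}(E)^{1/2}$ for every event $E$, uniformly in $a$ and $z_0$.*

*Proof.* Girsanov's theorem gives well-posedness up to the exit from any ball. With the Cauchy–Schwarz inequality it also gives (ii).

The generator $\mathcal L$ satisfies $\mathcal L\mathcal V\le C\mathcal V$ for $\mathcal V=1+|y|^2/2+V(x)$. Hence the probability of leaving a large ball before time $1$ is small, uniformly in $a$. Choose $b'$ uniformly close to $b$ on this ball. The relative entropy of the two stopped laws is at most $\frac\Lambda2\sup|b-b'|^2$, the supremum being over the ball. Pinsker's inequality gives (i). ∎

## 3. Finite horizon (infill) estimation

### 3.1. The case of a constant diffusion matrix

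Let $\phi(u)=(1-|u|)^+$. The normalized double increments are

$$\Delta_i=\frac{X_{(i+1)h}-2X_{ih}+X_{(i-1)h}}h=\int\phi(ns-i)\,dY_s .$$

For an even, exponentially decaying sequence $w$, define

$$\hat\Sigma^w_t=\sum_{i,j=1}^{[nt]-1}w_{i-j}\,\Delta_i\Delta_j^* .$$

Put $\mathsf g_k=\int\phi(u)\phi(u-k)\,du$. Thus $\mathsf g_0=2/3$, $\mathsf g_{\pm1}=1/6$, and the other terms vanish. If $a$ is constant and $b=0$, the $\Delta_i$ are Gaussian with covariances $h\,\mathsf g_{i-j}\,a$. The estimator is then consistent when $2w_0+w_1=3$, and its relative variance is

$$\kappa_w=\sum_k(w*\mathsf g)_k^2 .$$

Let $r_0=\sqrt3-2$, so that $1+4r_0+r_0^2=0$. We use two sequences, both satisfying $2w_0+w_1=3$:

$$w^{\rm s}_k=\sqrt3\,r_0^{|k|},\qquad w^{\rm f}_k=\big(1-(3+\sqrt3)|k|\big)\,r_0^{|k|}.$$

The first satisfies $w^{\rm s}*\mathsf g=\delta_0$, so $\kappa_{w^{\rm s}}=1$. Up to boundary terms, the corresponding estimator $\hat\Sigma^{\rm s}_1$ is the Gaussian maximum likelihood estimator (compare [8, Example 1]). Up to boundary terms it is also $h\int_0^1\ddot S\ddot S^*$, where $S$ is the natural cubic spline through the data.

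The second satisfies $w^{\rm f}_0=w^{\rm f}_1=1$, which is the flat-top condition of the realized kernels of [1]. We have $(w^{\rm f}*\mathsf g)_0=1$ and $(w^{\rm f}*\mathsf g)_k=-(1+\sqrt3)r_0^{|k|}$ for $k\ne0$. Hence

$$\kappa_{w^{\rm f}}=1+2(1+\sqrt3)^2\frac{r_0^2}{1-r_0^2}=1+\frac2{\sqrt3}=\kappa .$$

### 3.2. The general case

**Theorem 3.1 (Stable convergence).** *Assume $\mathcal A_0$ and $\mathcal A_1$, and let $0\le t\le1$. If $\alpha>1/6$ or $\beta>1/2$, then*

$$\sqrt n\,(\hat\Sigma^{\rm s}_t-\Sigma_t)\xrightarrow{\mathcal S}\int_0^t\sigma(Z_s)\,d\tilde W_s\,\sigma(Z_s).$$

*For all $\alpha,\beta>0$, $\sqrt n\,(\hat\Sigma^{\rm f}_t-\Sigma_t)$ converges stably to $\sqrt\kappa$ times the same limit.*

To combine the two estimators, let $\tau_n=h\lceil n^{3/4}\rceil$ and $s_j=j\tau_n$. Let $\underline t$ be the largest $s_j<t$. With $|\cdot|$ the Hilbert–Schmidt norm, put

$$B_t=\sqrt n(\hat\Sigma^{\rm s}_t-\hat\Sigma^{\rm f}_t),\qquad [B]_t=\sum_j|B_{s_{j+1}\wedge t}-B_{s_j\wedge t}|^2,$$

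$$\hat a_j=\frac{\hat\Sigma^{\rm f}_{s_{j+1}}-\hat\Sigma^{\rm f}_{s_j}}{\tau_n},\qquad \hat Q_t=\tau_n\sum_{s_{j+1}\le t}\big((\operatorname{tr}\hat a_j)^2+|\hat a_j|^2\big).$$

Let $\zeta$ be the first sampling time $t>0$ at which

$$[B]_t-(\kappa-1)\hat Q_t>\frac1{\log n}\qquad\text{or}\qquad|B_t-B_{\underline t}|>\frac1{\log n}, \tag{3.1}$$

with $\zeta=1$ if there is none. Our estimator switches weights at that time:

$$\hat\Sigma=\hat\Sigma^{\rm s}_\zeta+\hat\Sigma^{\rm f}_1-\hat\Sigma^{\rm f}_\zeta .$$

Fix a symmetric matrix $A\neq0$. Put $\Psi=\operatorname{tr}(A\Sigma_1)$ and $Q=\int_0^1\operatorname{tr}[(Aa(Z_s))^2]\,ds$. The conditional variance of (1.2) in the direction $A$, at $t=1$, is $2Q$. For $\mathcal U\subset\Theta$ and a measurable function $\hat\Psi$ of the observed positions, define

$$\mathcal R_{n,L}(\hat\Psi,\mathcal U)=\sup_{a\in\mathcal U}\frac{\mathbb E_{a,b}[n(\hat\Psi-\Psi)^2\wedge L]}{2\,\mathbb E_{a,b}Q},\qquad \mathcal R(\mathcal U)=\lim_{L\to\infty}\liminf_{n\to\infty}\inf_{\hat\Psi}\mathcal R_{n,L}(\hat\Psi,\mathcal U).$$

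Estimators in the infimum may depend on $b$, $z_0$ and $\mathcal U$. Here is our main result.

**Theorem 3.2 (Exact minimax constant).** *Assume $\mathcal A_1$. Let $\mathcal U\subset\Theta$ be nonempty and relatively open for the uniform norm.*

*(i) If $\alpha>1/6$ or $\beta>1/2$, then $\mathcal R(\mathcal U)=1$.*

*(ii) If $\alpha<1/6$ and $\beta<1/2$, then $\mathcal R(\mathcal U)=1+2/\sqrt3$.*

*(iii) If $\alpha\le1/6$ and $\beta\le1/2$, then $1\le\mathcal R(\Theta)\le\kappa$, and $\mathcal R(\Theta)\to\kappa$ as $H\to\infty$.*

*(iv) For each $L$, $\limsup_n\mathcal R_{n,L}(\operatorname{tr}(A\hat\Sigma),\Theta)$ is at most $1$ in case (i), and at most $\kappa$ in all cases.*

By Lemma 2.2(i), it suffices to prove Theorem 3.1 and part (iv) for $b\in C_c^\infty$. We assume this in the rest of the section.

The error splits into a martingale $M^w$ and an aliasing term $R$. Put

$$\mathcal K(u,u')=\sum_{i,j\in\mathbb Z}w_{i-j}\phi(u-i)\phi(u'-j),\qquad \Xi_s=\int_0^s\mathcal K(ns,nu)\,\sigma(Z_u)\,dW_u,$$

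$$M^w_t=\int_0^t\big(\Xi_s\,(\sigma(Z_s)dW_s)^*+(\sigma(Z_s)dW_s)\,\Xi_s^*\big),\qquad R_t=\int_0^t\psi(ns)\,a(Z_s)\,ds .$$

Here $\psi(u)=\sum_{k\ge1}(\pi k)^{-2}\cos2\pi ku$, which equals $u^2-u+\frac16$ on $[0,1]$.

### 3.3. Study of $M^w$

**Proposition 3.3.** *If $2w_0+w_1=3$, then at the sampling times*

$$\hat\Sigma^w_t=\Sigma_t+M^w_t+2(w_0-w_1)R_t+O_*(1/n). \tag{3.2}$$

*For every $w$,*

$$\sup_{t\le1}\Big|n\langle\operatorname{tr}AM^w\rangle_t-2\kappa_w\int_0^t\operatorname{tr}[(Aa(Z_s))^2]ds\Big|+\sup_{t\le1}\sqrt n\,|\langle M^w,W\rangle_t|=O_*(n^{-\gamma}). \tag{3.3}$$

*Proof.* The kernel $\mathcal K$ decays exponentially off the diagonal. So $\Xi_s=O_*(n^{-1/2})$. Up to an error smaller than any power of $h$, we may restrict the integral defining $\Xi_s$ to $[s^-,s]$, which makes it centered given $\mathcal F_{s^-}$. Note also that

$$a(Z_s)-a(Z_{s^-})=O_*(n^{-\gamma}),\qquad b(Z_s)-b(Z_{s^-})=O_*(n^{-1/2}).$$

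Complete the sum defining $\hat\Sigma^w_t$ with the two incomplete increments $\int_0^t\phi(ns-i)\,dY_s$, $i\in\{0,nt\}$. This changes it by $O_*(h)$. By Itô's formula, the completed sum is $\int_0^t\mathcal K(ns,ns)a(Z_s)\,ds$ plus the analogue of $M^w_t$ with $dY$ in place of $\sigma\,dW$.

The drift inside $\Xi_s$ is $O(h)$ and contributes $O_*(h)$. The other drift terms are $\int_0^t\Xi_s\,b(Z_s)^*ds$ and its transpose. Freezing $b$ at $s^-$ and applying Lemma 2.1 shows that they are $O_*(h)$. Finally, for $0\le u\le1$,

$$\mathcal K(u,u)=w_0-2(w_0-w_1)u(1-u)=\tfrac13(2w_0+w_1)+2(w_0-w_1)\psi(u).$$

This proves (3.2).

Next, $\langle\operatorname{tr}AM^w\rangle_t=4\int_0^t\operatorname{tr}(Aa(Z_s)A\,\Xi_s\Xi_s^*)\,ds$. Freeze $a$ at $s^-$. Lemma 2.1 then allows us to replace $n\Xi_s\Xi_s^*$ by its conditional expectation. For $s\ge\varrho$ this is

$$k(ns)\,a(Z_{s^-})+O_*(n^{-\gamma}),\qquad k(u)=\int_{-\infty}^u\mathcal K(u,u')^2du'.$$

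The function $k$ is $1$-periodic. By symmetry its mean is $\frac12(w*\mathsf g*w*\mathsf g)_0=\kappa_w/2$. Replacing $k$ by its mean costs $O_*(n^{-\gamma})$, which gives the first bound in (3.3). The second follows by freezing $\sigma$ at $s^-$ and applying Lemma 2.1 to $\sqrt n\,\Xi_s$. ∎

### 3.4. Study of $R$

In this subsection $b=0$. We approximate $R$ by a martingale through a resolvent, as in [13], but at a high imaginary frequency. Related quadrature errors for kinetic equations are studied in [10].

Write $g\lesssim r$ if $|g(x,y)|\le Cr(1+|y|)^C$. For a function of two points, the weight is $(1+|y|+|y'|)^C$. Also put

$$\|g\|^2=\int_0^\infty e^{-t}\,\mathbb E_{z_0}|g(\bar Z_t)|^2\,dt .$$

**Proposition 3.4.** *Let $a\in\Theta\cap C_b^\infty$ have semigroup $P_t$, and let $f$ be an entry of $a$. For $\omega\ge2\pi$, put $\lambda=1-i\omega$ and $u_\omega=\int_0^\infty e^{-\lambda t}P_tf\,dt$. The following hold uniformly in $a$ and $\omega$.*

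*(i) For every $\epsilon>0$, $u_\omega\lesssim\omega^{-2/3+\epsilon}$ and $\nabla_yu_\omega\lesssim\omega^{-1/3+\epsilon}$. Also $\nabla_y^2u_\omega\lesssim1$.*

*(ii) $\nabla_yu_\omega(z)-\nabla_yu_\omega(z')\lesssim\omega^{-\gamma}\big(\omega^{-1/2}+|z-z'|_*^{1-\gamma}\big)$.*

*(iii) If $(\alpha,\beta)$ is regular, then $\|\nabla_yu_\omega\|\le C\omega^{-1/2-c}$ for some $c>0$.*

*Proof of (i) and (ii).* Subtracting the constant $f(z)$ and using (2.1), we get for $t\le1$

$$P_tf-f\lesssim t^\gamma,\qquad\nabla_y^jP_tf\lesssim t^{\gamma-j/2}\quad(j=1,2). \tag{3.4}$$

For $t>1$ we always write $P_t=P_1P_{t-1}$. Polynomial weights then produce powers of $t$, which $e^{-t}$ absorbs. In particular $\nabla_y^2u_\omega\lesssim1$.

Put $s=\pi/\omega$, $\mathcal D=P_s-\mathrm{Id}$, $J_\tau=\int_0^\tau e^{-\lambda t}P_t\,dt$ and $U=J_\infty$. These operators commute. Since $U=J_s-e^{-s}P_sU$, we have

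$$U=c_1J_s-c_2\,\mathcal DU\qquad\text{with }c_1,c_2\in(0,1). \tag{3.5}$$

By (3.4), $\nabla_yJ_sf\lesssim s^{1/2+\gamma}$ and $\mathcal Df\lesssim s^\gamma$. Integrating (2.2) in $t$, with $j=1$ and $\eta=1-\gamma$, gives (ii).

Let $\tau_*=\omega^{-2/3+\epsilon}$ with $\epsilon$ small, and let $g\lesssim1$. The $L^p$ norms of $|Z_s-z|_*$ are $\lesssim s^{1/3}$. So (2.2) gives $\mathcal DP_tg\lesssim(s^{1/3}t^{-1/2})^{1/2}$, and for fixed $k$,

$$\mathcal D^kP_{\tau_*/2}\,g=(\mathcal DP_{\tau_*/(2k)})^kg\lesssim\omega^{-k\epsilon/4}.$$

Iterating (3.5) $k\ge4/\epsilon$ times yields $UP_{\tau_*/2}\,g\lesssim\omega^{-1}$. Since $U-J_{\tau_*}=e^{-\lambda\tau_*}P_{\tau_*/2}UP_{\tau_*/2}$, we obtain

$$(U-J_{\tau_*})g\lesssim\omega^{-1},\qquad\nabla_y(U-J_{\tau_*})g\lesssim\omega^{-2/3}. \tag{3.6}$$

Together with $J_{\tau_*}f\lesssim\tau_*$ and $\nabla_yJ_{\tau_*}f\lesssim\tau_*^{1/2}$, this proves (i).

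*Proof of (iii) when $\alpha>1/6$.* Let a superscript $\xi$ denote translation by $\xi$ in $x$. Duhamel's formula and (3.4) give

$$(P_tf)^\xi-P_tf=P_t(f^\xi-f)+\tfrac12\int_0^tP_{t-r}\operatorname{tr}\big[(a^\xi-a)\nabla_y^2(P_rf)^\xi\big]dr\lesssim|\xi|^\alpha .$$

Write

$$\mathcal DP_tf(z)=\mathbb E_z[P_tf(X_s,Y_s)-P_tf(x,Y_s)]+\mathbb E_z[P_tf(x,Y_s)-P_tf(x,y)].$$

The first term is $\lesssim s^\alpha$. The second is $\lesssim st^{\gamma-1}$, by Taylor's formula and $\mathbb E_zY_s=y$. We also have $\mathcal DP_tf=P_t\mathcal Df\lesssim s^\gamma$. Writing $P_t=P_{t/2}P_{t/2}$, we deduce

$$\nabla_yJ_{\tau_*}\mathcal Df\lesssim\int_0^{\tau_*}t^{-1/2}\big(s^\alpha+\min(s^\gamma,st^{\gamma-1})\big)dt\le C\big(\omega^{-\alpha-1/3+\epsilon/2}+\omega^{-1/2-\gamma}\big).$$

For small $\epsilon$, the claim follows from (3.5) and (3.6).

*Proof of (iii) when $\beta>1/2$.* By (2.1) and Jensen's inequality, $P_t$ and $\sqrt t\,\nabla_yP_t$ are bounded for $\|\cdot\|$, uniformly in $t\le1$. Since $J_{2\tau}-J_\tau=e^{-\lambda\tau}P_\tau J_\tau$,

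$$\|\nabla_y(J_{2\tau}-J_\tau)f\|\le C\tau^{-1/2}\|J_\tau f\| .$$

For $\tau\le2\omega^{-1+6\epsilon}$ and small $\epsilon$, (3.4) gives $\nabla_yJ_\tau f\lesssim\omega^{-1/2-\gamma/2}$. By (3.6) and a dyadic summation, it is therefore enough to prove

$$\tau^{-1/2}\|J_\tau f\|\le C\omega^{-1/2-\epsilon}\qquad\text{for }\omega^{-1+6\epsilon}\le\tau\le\tau_* . \tag{3.7}$$

Fix $\beta'\in(1/2,\beta)$ and write $|g|_{\beta'}=\sup_x\|g(x,\cdot)\|_{C^{\beta'}}$. Let $N_0=\omega^{1-\epsilon}$. Take a Littlewood–Paley decomposition $f=\sum_Nf_N$ in $x$, over $N=2^jN_0$, $j\ge0$. The $x$-spectrum of $f_N$ lies in $\{|\xi|\le2N\}$, and also in $\{|\xi|\ge N/2\}$ if $N>N_0$. By interpolation,

$$|f_{N_0}|_{\beta'}\le C,\qquad|f_N|_{\beta'}\le CN^{-\alpha'}\quad(N>N_0),\qquad\alpha'=\alpha(1-\beta'/\beta)>0 .$$

*Step 1: reduction to free transport.* Put $J_r^0g(z)=\int_0^re^{-\lambda t}g(x+ty,y)\,dt$. Suppose that $g$ has $x$-spectrum in $\{|\xi|\le2N\}$, that $|g|_{\beta'}\le1$, and that $\tau_0\le N^{-2/3-\epsilon}$. We claim that, for some $k_0=k_0(\epsilon)$,

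$$\|J_{\tau_0}g\|\le C\tau_0^{1+\beta'/2}+C\max_{k<k_0}\,\sup_{r\le\tau_0}\|J^0_r(N^{-k}\nabla_x^kg)\| . \tag{3.8}$$

Replacing $g(X_t,Y_t)$ by $g(X_t,y)$ produces the first term. Now expand $g(\cdot,y)$ around $x+ty$ to order $k_0-1$. By Bernstein's inequality, the mean remainder is at most $C(N\tau_0^{3/2})^{k_0}$, which is at most $C\tau_0$ for large $k_0$.

Up to a constant, the coefficient of $N^{-k}\nabla_x^kg(x+ty,y)$ is $N^k\,\mathbb E_z(X_t-x-ty)^{\otimes k}$. It is bounded by $C$, and its time derivative by $C/\tau_0$, uniformly in $z$. An integration by parts in $t$ gives (3.8). The functions $N^{-k}\nabla_x^kg$ satisfy the same spectral condition as $g$, and the same Hölder bound up to a constant.

*Step 2: free transport.* If $N=N_0$, repeated integration by parts in $t$ gives $J_r^0g\lesssim\omega^{-1}$, because each step gains a factor $N_0|y|/\omega$.

Suppose now that the $x$-spectrum of $g$ also lies in $\{|\xi|\ge N/2\}$. We claim that

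$$\|J_r^0g\|\le C(r/N)^{1/2}\qquad\text{for }r\le N^{-1/2}. \tag{3.9}$$

This is a velocity averaging estimate in the spirit of [9]. Decompose $g=\sum_Mg_M$ over $M=1,2,4,\dots$, where $g_M$ is real, has $y$-frequencies at most $2M$, and satisfies $\|g_M\|_\infty\le CM^{-\beta'}$.

Let $0\le t_1,t_2\le r\le t$, and condition on $x'=\bar X_t+t_1\bar Y_t$. Then $\bar Y_t$ is Gaussian with scalar covariance at least $\bar\Lambda t/28$. If $N|t_2-t_1|\ge16M$, the function

$$y\mapsto g_M(x',y)\,g_M\big(x'+(t_2-t_1)y,\,y\big)$$

has no frequency smaller than $\Omega=N|t_2-t_1|/4$. It is thus the Laplacian of a function bounded by $CM^{-2\beta'}\Omega^{-2}$. Its conditional expectation is therefore at most $CM^{-2\beta'}\min(1,\Omega^{-2}t^{-1})$ in absolute value. Integrating in $t_1,t_2$ gives

$$\mathbb E|J_r^0g_M(\bar Z_t)|^2\le CM^{-2\beta'}\,\frac rN\,(M+t^{-1/2}),\qquad t\ge r .$$

The times $t<r$ contribute at most $CM^{-2\beta'}r^3\le CM^{-2\beta'}r/N$ to $\|J^0_rg_M\|^2$. Hence $\|J_r^0g_M\|\le CM^{1/2-\beta'}(r/N)^{1/2}$. Summing over $M$ proves (3.9).

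*Step 3: conclusion.* For each $N$, take $\tau_0=\tau/\lceil\tau N^{2/3+\epsilon}\rceil$. The semigroup property gives $\|J_\tau f_N\|\le C(\tau/\tau_0)\|J_{\tau_0}f_N\|$.

For $N>N_0$ we have $\tau_0^{1+\beta'/2}\le(\tau_0/N)^{1/2}$. So (3.8) and (3.9) yield

$$\tau^{-1/2}\|J_\tau f_N\|\le CN^{-\alpha'}\big(N^{-1}+\tau N^{-1/3+\epsilon}\big)^{1/2}\le CN^{-\alpha'}\omega^{-1/2+2\epsilon}.$$

For $N=N_0$ we have $\tau/\tau_0\le2\omega^{2\epsilon}$, so

$$\tau^{-1/2}\|J_\tau f_{N_0}\|\le C\big(\tau^{(1+\beta')/2}+\omega^{-1+2\epsilon}\tau^{-1/2}\big).$$

Since $\beta'>1/2$ and $\alpha'>0$, these bounds sum to (3.7) when $\epsilon$ is small. ∎

**Corollary 3.5.** *Let $a\in\Theta$ and $b=0$. There is a deterministic tensor $G_s(z)$, depending on $n$ and $a$, such that*

$$\sup_{t\le1}\Big|\sqrt n\,R_t-\int_0^tG_s(Z_s)\,dY_s\Big|=O_*(n^{-1/6}),$$

*and, for every $\epsilon>0$,*

$$G_s\lesssim n^{1/6+\epsilon},\qquad G_s(z)-G_s(z')\lesssim n^{-\gamma}\big(1+\sqrt n\,|z-z'|_*^{1-\gamma}\big).$$

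*If $(\alpha,\beta)$ is regular, then also $\mathbb E\int_0^1|G_s(Z_s)|^2ds\le Cn^{-c}$ for some $c>0$.*

*Proof.* Choose a mollification $a'\in\Theta\cap C_b^\infty$ of $a$ with $\|a-a'\|_\infty\le1/n$. Define $u_\omega$ from $a'$, entry by entry. It solves $(\lambda-\mathcal L')u_\omega=a'$, where $\mathcal L'$ is the generator for $a'$, and it is smooth by Hörmander's theorem. Since $\nabla_y^2u_\omega\lesssim1$, Itô's formula along the original process gives

$$\int_0^te^{i\omega s}a(Z_s)ds=u_\omega(z_0)-e^{i\omega t}u_\omega(Z_t)+\int_0^te^{i\omega s}u_\omega(Z_s)ds+\int_0^te^{i\omega s}\nabla_yu_\omega(Z_s)dY_s+O_*(1/n).$$

Take $G_s=\sqrt n\sum_{k\ge1}(\pi k)^{-2}\operatorname{Re}\big(e^{2\pi ikns}\,\nabla_yu_{2\pi kn}\big)$ and apply Proposition 3.4. The last claim also uses $p_t\le C\bar p_t$. ∎

### 3.5. Proof of the upper bounds

*Proof of Theorem 3.1.* By (3.3), polarization and Jacod's theorem, $\sqrt nM^w_t$ converges stably to $\sqrt{\kappa_w}$ times (1.2). For $w^{\rm f}$, the term $R$ is absent from (3.2). In the regular case, Corollary 3.5 and Lemma 2.2(ii) give $\sqrt nR_t=o_P(1)$, which settles the case of $w^{\rm s}$. ∎

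**Lemma 3.6.** *We always have $\sqrt nR_\zeta=o_P(1)$. In the regular case, $\mathbb P(\zeta=1)\to1$ uniformly on $\Theta$.*

*Proof.* By Lemma 2.2(ii) we may take $b=0$. Brackets of matrix martingales are summed over the entries. Put

$$\mathcal N^1=\sqrt n\,M^{w^{\rm s}-w^{\rm f}},\qquad\mathcal N^2=6(\sqrt3-1)\int_0^\cdot G_s(Z_s)\,dY_s,\qquad\mathcal N=\mathcal N^1+\mathcal N^2 .$$

At the sampling times, $B-\mathcal N=O_*(n^{-1/6})$. There are at most $n^{1/4}+1$ blocks, so $[B-\mathcal N]=O_*(n^{-1/12})$.

We have $\kappa_{w^{\rm s}-w^{\rm f}}=\kappa-1$, and (3.2) gives $\hat a_j=a(Z_{s_j})+O_*(n^{-\gamma/4})$. The sum of $2\operatorname{tr}[(Aa)^2]$ over an orthonormal basis of symmetric matrices $A$ is $(\operatorname{tr}a)^2+|a|^2$. Hence (3.3) yields

$$\sup_t|(\kappa-1)\hat Q_t-\langle\mathcal N^1\rangle_t|=O_*(n^{-\gamma/4}). \tag{3.10}$$

For any continuous martingale $\mathcal M$, Itô's formula gives

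$$[\mathcal M]_t-\langle\mathcal M\rangle_t=2\int_0^t(\mathcal M_s-\mathcal M_{\underline s})\cdot d\mathcal M_s. \tag{3.11}$$

*The regular case.* Both $\mathcal N^1_t-\mathcal N^1_{\underline t}$ and $[\mathcal N^1]_t-\langle\mathcal N^1\rangle_t$ are $O_*(\tau_n^{1/2})$. Doob's inequality on each block gives $\mathbb E\sup_t[\mathcal N^2]_t\le Cn^{-c}$. So, with probability tending to one, both statistics in (3.1) stay below a negative power of $n$, and $\zeta=1$.

*The general case.* Let $\zeta'$ be the minimum of $\zeta$ and the first sampling time at which $\langle\mathcal N^2\rangle\ge1$. Over one sampling interval, $\langle\mathcal N^2\rangle$ grows by $O_*(n^{-2/3})$ and $\mathcal N$ oscillates by $O_*(n^{-1/3})$. In particular $\langle\mathcal N\rangle_{\zeta'}$ is bounded in probability. Neither inequality in (3.1) holds before $\zeta'$, so

$$\sup_{t\le\zeta'}|\mathcal N_t-\mathcal N_{\underline t}|=o_P(1),\qquad[B]_{\zeta'}\le(\kappa-1)\hat Q_{\zeta'}+o_P(1).$$

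The first bound, (3.11) and Lenglart's inequality give $[\mathcal N]_{\zeta'}=\langle\mathcal N\rangle_{\zeta'}+o_P(1)$. The second bound and (3.10) then give

$$\langle\mathcal N^2\rangle_{\zeta'}+2\langle\mathcal N^1,\mathcal N^2\rangle_{\zeta'}\le o_P(1). \tag{3.12}$$

The cross bracket is a linear combination of integrals $\int_0^{\zeta'}G_s(Z_s)\,a(Z_s)\sqrt n\,\Xi_s\,ds$, where each factor stands for one of its entries. Put $\tilde Z_s=(X_{s^-}+(s-s^-)Y_{s^-},Y_{s^-})$, so that $|Z_s-\tilde Z_s|_*=O_*(n^{-1/2})$.

Replacing $a(Z_s)$ by $a(Z_{s^-})$ costs $o_P(1)$, by the Cauchy–Schwarz inequality and the bound on $\langle\mathcal N^2\rangle_{\zeta'}$. Replacing $G_s(Z_s)$ by $G_s(\tilde Z_s)$ costs $O_*(n^{-\gamma/2})$. What remains is $O_*(n^{1/6-1/2})$, by Lemma 2.1.

Thus (3.12) shows that $\langle\mathcal N^2\rangle_{\zeta'}=o_P(1)$. So $\zeta'=\zeta$ with probability tending to one, and $\mathcal N^2_\zeta=o_P(1)$. Corollary 3.5 concludes the proof. ∎

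*Proof of Theorem 3.2(iv).* By (3.2) and Lemma 3.6,

$$\sqrt n(\hat\Sigma-\Sigma_1)=\sqrt n\big(M^{w^{\rm s}}_\zeta+M^{w^{\rm f}}_1-M^{w^{\rm f}}_\zeta\big)+o_P(1).$$

Since $\zeta$ is a stopping time, (3.3) bounds the second moment of the martingale term, in the direction $A$, by $2\kappa\,\mathbb EQ+o(1)$. In the regular case we may replace $\zeta$ by $1$, and the bound becomes $2\,\mathbb EQ+o(1)$. The loss is bounded and Lipschitz, and $Q$ is bounded below, so (iv) follows. ∎

## 4. Lower bounds

It remains to prove the following.

**Proposition 4.1.** *Let $b\in C_c^\infty$, and let $a_0\in C_b^\infty$ have its eigenvalues in a compact subset of $(\Lambda^{-1},\Lambda)$. Let $w\in\{w^{\rm s},w^{\rm f}\}$, $L\ge1$ and $\eta>0$. There are sets $\Theta_n$ of smooth diffusion matrices, converging uniformly to $a_0$, such that*

$$\liminf_n\,\inf_{\hat\Psi}\sup_{a\in\Theta_n}\mathbb E_{a,b}[n(\hat\Psi-\Psi)^2\wedge L]\ge2\kappa_w\,\mathbb E_{a_0,b}Q-\eta-C_0/L, \tag{4.1}$$

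*where $C_0$ depends only on $d,\Lambda,A$. For $a\in\Theta_n$, the $(\alpha,\beta)$-Hölder constant of $a-a_0$ is $O(h^{1/6})$ if $w=w^{\rm s}$, and $O(h^{1/6-\alpha}+h^{1/6-\beta/3})$ if $w=w^{\rm f}$.*

Following [8], we reveal the velocity at every $m$th sampling time and compute the scores of the resulting blocks by Malliavin calculus. We then use a van Trees argument (see [6]), in a direction that depends on the data.

This direction imitates a periodic function $q$ of time. For $w^{\rm s}$ put $q=1$. For $w^{\rm f}$ put

$$q(s)=\kappa+q_1\cos2\pi s,\qquad q_1=-\tfrac{\pi^2}3\big(1+\tfrac1{\sqrt3}\big).$$

In both cases,

$$\int_0^1q=\kappa_w,\qquad\int\phi(s)\phi(s-k)q(s)\,ds=(\mathsf g*w*\mathsf g)_k. \tag{4.2}$$

Indeed, for $w^{\rm f}$ both sides of the second identity equal $(1+\sqrt3)/3$ at $k=0$, equal $(2+\sqrt3)/6$ at $|k|=1$, and vanish otherwise.

Let hats on sequences denote Fourier series, and put $I_m=\sum_{k=0}^m(\hat w\hat{\mathsf g})^2(\pi k/m)$. By Parseval's identity, $I_m/m\to\kappa_w$.

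### 4.1. The information in one block

Fix $m$. Consider (1.1) on $[0,m]$, started at $0$, with a time-dependent drift $\tilde b$ and diffusion matrix $\tilde a+\vartheta\dot a$. Let

$$F=\Big(\int_0^m\phi(s-i)\,dY_s\Big)_{0\le i\le m}.$$

This is an invertible linear function of $(X_1,\dots,X_m,Y_m)$.

**Lemma 4.2.** *Take a sequence of smooth coefficients with $\Lambda^{-1}\mathrm{Id}\le\tilde a\le\Lambda\,\mathrm{Id}$ and $|\dot a|\le C_1$. Suppose that $\tilde b$, and every spatial derivative of positive order of $\tilde a,\dot a,\tilde b$, tend to $0$ uniformly. Then the law of $F$ has a score $S$ at $\vartheta=0$, with the following properties.*

*(i) Eventually $\|S\|_2\le C\,\mathbb P\big((s,Z_s)\in\operatorname{supp}\dot a\text{ for some }s\le m\big)^{1/4}$, where $C=C(m,d,\Lambda,C_1)$.*

*(ii) If $\tilde a(s,0)\to a_*$ and $\dot a(s,0)\to q(s)\,a_*Aa_*$ uniformly in $s$, for a constant matrix $a_*$, then $\limsup\mathbb ES^2\le\frac12I_m\operatorname{tr}[(Aa_*)^2]$.*

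*Proof.* Let $D$ be the Malliavin derivative and $D^*$ its adjoint. By the usual estimates for smooth equations [14, Section 2.2], $F$ and $\dot F=\partial_\vartheta F$ are bounded in every $\mathbb D^{k,p}$.

We first check nondegeneracy. For $0\le t-s\le r\le1$ we have, in every $L^p$,

$$D_sY_t=\tilde a^{1/2}(s,Z_s)+O(r^{1/2}),\qquad D_sX_t=(t-s)\,\tilde a^{1/2}(s,Z_s)+O(r^{3/2}).$$

So $r^{-1}\int_{t-r}^t(r^{-1}D_sX_t,D_sY_t)^{\otimes2}ds$ is within $O(r^{1/2})$ of a matrix bounded below by $2c\,\mathrm{Id}$. Hence the least eigenvalue of $\Gamma_i=\int_{i-1}^iD_sZ_i(D_sZ_i)^*ds$ is smaller than $cr^3$ with probability $O(r^{p/2})$, for all $p$.

Since $D_sZ_i=0$ for $s>i$, the Malliavin determinant of $(Z_1,\dots,Z_m)$ is at least $\prod_i\det\Gamma_i$. The vector $F$ is a surjective linear image of $(Z_1,\dots,Z_m)$. So the inverse of its Malliavin matrix $\Gamma_F$ is bounded in every $L^p$, hence in every $\mathbb D^{k,p}$.

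Integration by parts now shows that the score exists, and that $S=\mathbb E[D^*u\,|F]$ for any smooth field $u$ with $\langle DF,u\rangle=\dot F$.

For (i), take $u=(DF)^*\Gamma_F^{-1}\dot F$. If the path misses the support of $\dot a$, then $u=0$, and so $D^*u=0$ by locality [14, Proposition 1.3.15]. Apply Hölder's inequality and the bound on $\|D^*u\|_4$.

For (ii), the pair $(F,\dot F)$ converges in every $\mathbb D^{k,p}$ to a pair of Wiener integrals $(F^0,\dot F^0)$. This follows from Gronwall's lemma, applied to the equations for $Z$, $\partial_\vartheta Z$ and their Malliavin derivatives. Let $\Gamma$ be the covariance of $F^0$. Write $\dot F^0=\mathsf BF^0+F^\perp$, with $F^\perp$ independent of $F^0$, and put

$$u^0=(DF^0)^*\Gamma^{-1}\dot F^0-(DF^\perp)^*\Gamma^{-1}F^0 .$$

Then $\langle DF^0,u^0\rangle=\dot F^0$ and $D^*u^0=(F^0)^*\Gamma^{-1}\mathsf BF^0-\operatorname{tr}\mathsf B$. The variance of $D^*u^0$ is $\frac12\operatorname{tr}[(\Gamma^{-1}\dot\Gamma)^2]$, where $\dot\Gamma=\mathsf B\Gamma+\Gamma\mathsf B^*$. The field

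$$u=u^0+(DF)^*\Gamma_F^{-1}\big(\dot F-\langle DF,u^0\rangle\big)$$

satisfies $\langle DF,u\rangle=\dot F$ and tends to $u^0$ in $\mathbb D^{1,2}$. So this variance bounds $\limsup\mathbb ES^2$.

Finally, (4.2) gives $\Gamma=\mathsf G\otimes a_*$ and $\dot\Gamma=\mathsf G'\otimes a_*Aa_*$. Here $\mathsf G$ and $\mathsf G'$ are the tridiagonal Toeplitz matrices of $\mathsf g$ and $\mathsf g*w*\mathsf g$, with the first and last diagonal entries halved. For $0\le k\le m$, the vector $(\cos(\pi ki/m))_{0\le i\le m}$ is an eigenvector of $\mathsf G^{-1}\mathsf G'$, with eigenvalue $(\hat w\hat{\mathsf g})(\pi k/m)$. This proves (ii). ∎

### 4.2. Proof of Proposition 4.1

We treat $w=w^{\rm f}$, and indicate the simplification for $w^{\rm s}$ at the end. Fix a large $m$, and then a small $\rho>0$. Put

$$\delta=h^{1/3},\qquad\ell=h^{2/3}/K,\qquad\varepsilon=Kh^{1/6}.$$

We shall prove (4.1), with $\eta/2$ in place of $\eta$, along any sequence on which $K\to\infty$ and $K\le\log n$. A diagonal argument then shows that (4.1) holds for some fixed $K$.

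*Step 1: the prior.* Partition $\mathbb R^{2d}$ into cells, each the product of a cube of side $\ell$ in $x$ and a cube of side $\delta$ in $y$. Call a cell *active* if it does not contain $z_0$ and its center satisfies $|x|\le1/\rho$ and $\rho\le|y|\le1/\rho$. Number the active cells $\mathcal C_k$, $k\ge1$, with centers $(x_k,y_k)$. There are polynomially many of them.

Choose a smooth $\chi$ with values in $[0,1]$, compactly supported in the open unit cube, and equal to $1$ on that cube outside a set of volume $\rho^{2d+1}$. Let $\chi_k$ be its rescaling to $\mathcal C_k$. For $\theta_0\in\mathbb R$ and $\theta_k\in\mathbb C=\mathbb R^2$, define

$$e_k(x)=\exp\Big(\frac{2\pi i\langle x,y_k\rangle}{h|y_k|^2}\Big),\qquad a_\theta=a_0+\Big(\theta_0+\sum_k\chi_k\operatorname{Re}(\theta_ke_k)\Big)\,a_0Aa_0 .$$

Under the prior density $\Pi$, the real coordinates of $\theta$ are independent, each with density proportional to $(\varepsilon^2-t^2)_+^5$. Let $\Theta_n=\{a_\theta:\theta\in\operatorname{supp}\Pi\}$. The perturbation is $O(\varepsilon)$, its $x$-gradient is $O(\varepsilon/h)$, and its $y$-gradient is $O(\varepsilon/\delta)$. For fixed $K$ this gives the announced Hölder bound.

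For $K\le\log n$, the $a_\theta$ stay in a fixed Hölder class with small exponents. So (2.1) and Lemma 2.2(ii) apply uniformly. Gronwall's lemma shows that the solution for $a_\theta$ converges to the solution for $a_0$, in $L^2$ and uniformly in $\theta$. From now on, $\mathbb E$ includes the integration against $\Pi$.

*Step 2: the direction.* Let $t_j=jmh$ and $J=\lceil n/m\rceil$. We give the statistician the positions $X_{ih}$ up to time $t_J$, and also the velocities $Y_{t_j}$. These data form a Markov chain of blocks.

Given $Z_{t_j}=(x,y)$, rescale block $j$ through the map

$$(s,\tilde x,\tilde y)\mapsto(x+hsy+h^{3/2}\tilde x,\ y+h^{1/2}\tilde y).$$

The drift becomes $\sqrt h\,b$. Since $h^{3/2}\ll h$ and $h^{1/2}\ll\delta$, Lemma 4.2 applies. It does so uniformly in $\theta$, in $(x,y)$, and in any direction of differentiation with bounded coordinates. Let $S_{j,k}$ be the score of block $j$ for $\theta_k$.

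Let $T_k$ be the first $t_j$, $j<J$, with $Z_{t_j}\in\mathcal C_k$. Define

$$v_0=\kappa_w,\qquad v_k=q_1\,\overline{e_k(X_{T_k})},$$

with $v_k=0$ if there is no such time. The vector $v$ is a bounded function of the data. We write $\partial_v=\sum_kv_k\cdot\partial_{\theta_k}$.

We need two facts about the path.

(a) A block starting outside $\mathcal C_k$ meets $\operatorname{supp}\chi_k$ with probability smaller than any power of $h$. Indeed, within time $mh$, the velocity must either move by $c\delta$, or grow from a bounded value to $c\ell/h$.

(b) The expected number of cells met by the path is at most $C/\ell$. Indeed, in a time interval of length $\ell$ it meets at most $C(1+\sup|Y|)^d(1+\operatorname{osc}Y/\delta)^d$ cells, and $\sqrt\ell\le\delta$.

*Step 3: most blocks are in phase.* Call block $j$ *good* if, for some $k$,

$$\chi_k(Z_{t_j})=1,\qquad t_j-T_k\le2\sqrt d\,\ell/\rho,\qquad\sup_{T_k\le s\le t_j}|Y_s-y_k|\le2\sqrt d\,\delta. \tag{4.3}$$

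On a good block, for $0\le s\le m$,

$$\frac{\langle X_{t_j}+hsY_{t_j}-X_{T_k},\,y_k\rangle}{h|y_k|^2}=n(t_j-T_k)+s+O(\ell\delta/h).$$

The first term on the right is an integer, and $\ell\delta/h=1/K\to0$. So the rescaled coefficient and its derivative in the direction $v$ satisfy

$$\tilde a(s,0)=a_0(Z_{t_j})+o(1),\qquad\dot a(s,0)=q(s)\,(a_0Aa_0)(Z_{t_j})+o(1). \tag{4.4}$$

Let $\mathfrak b(\rho)$ be the upper limit of the expected proportion of blocks that are not good. We claim that $\mathfrak b(\rho)\to0$ as $\rho\to0$. It suffices to consider $t_j$ bounded away from $0$.

By (2.1) and Lemma 2.2(ii), the first condition in (4.3) fails with a probability that vanishes with $\rho$. Suppose that it holds, and let $r=1/\log n$.

By (b), the cells met before $t_j-r$ have expected total volume at most $C\ell^{d-1}\delta^d\le C\delta$. So $Z_{t_j}$ lies in one of them with probability at most $C(r^{-2d}\delta)^{1/2}\to0$.

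With probability tending to one, $Y$ oscillates by less than $\rho/4$ on $[t_j-r,t_j]$. Then $|X_{t_j}-X_s|\ge\rho(t_j-s)/2$ on this interval, which gives the second condition. The third follows because $\sqrt\ell=o(\delta)$. This proves the claim.

*Step 4: information in the data.* By (a) and Lemma 4.2(i), the terms of $\sum_{j,k}v_k\cdot S_{j,k}$ with $k\ge1$ and $Z_{t_j}\notin\mathcal C_k$ have a sum that tends to $0$ in $L^2$.

In the remaining terms of block $j$, the coefficients $v_k$ are known at time $t_j$. Given $\theta$, these terms are therefore martingale differences in $j$. Apply Lemma 4.2(ii) and (4.4) on the good blocks; the bound is uniform because $a_0$ takes its values in a compact set. Apply Lemma 4.2(i) on the other blocks. We obtain

$$\limsup\frac1n\,\mathbb E\Big(\sum_{j,k}v_k\cdot S_{j,k}\Big)^2\le\frac{I_m}{2m}\,\mathbb E_{a_0,b}Q+C_m\mathfrak b(\rho), \tag{4.5}$$

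where $C_m$ does not depend on $\rho$.

*Step 5: information in the prior.* The variables $\varsigma_k=\partial_{\theta_k}\log\Pi$ are independent and centered, with $\|\varsigma_k\|_4\le C/\varepsilon$.

Let $E_k$ be the event that $T_k$ exists and precedes the first visit of the path to $\operatorname{supp}\chi_k$. By (a), replacing each $v_k$ by $v_k1_{E_k}$ changes $\sum_{k\ge1}v_k\cdot\varsigma_k$ by $o(1)$ in $L^2$.

The law of the path stopped at that first visit does not depend on $\theta_k$. For $k'\ne k$, the stopped path determines both $1_{E_k}$ and $(v_k\otimes v_{k'})\,1_{E_k\cap E_{k'}\cap\{T_{k'}<T_k\}}$. Integrating in $\theta_k$ shows that the cross terms vanish, and that the $k$th diagonal term is at most $C\varepsilon^{-2}\mathbb P(E_k)$. By (b),

$$\frac1n\,\mathbb E(\partial_v\log\Pi)^2\le\frac{C}{n\varepsilon^2\ell}+o(1)=\frac CK+o(1)\to0. \tag{4.6}$$

*Step 6: the target.* Define the following function of $\theta$ and the data:

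$$\Psi_n=\sum_{j<J}\mathbb E_\theta\Big[\int_{t_j}^{t_{j+1}}\operatorname{tr}(Aa_\theta(Z_s))\,ds\ \Big|\ Z_{t_j}\Big].$$

The spatial derivatives of the rescaled coefficients tend to $0$. So, up to $O(h)$, the difference $\Psi-\Psi_n$ is a sum of $J$ martingale differences of size $o(h)$ in $L^2$. Hence $\sqrt n(\Psi-\Psi_n)\to0$ in $L^2$.

For the same reason, block $j$ contributes $h\int_0^m\operatorname{tr}(A\dot a(s,0))\,ds+o(h)$ to $\partial_v\Psi_n$. Put $\mu=\kappa_w\mathbb E_{a_0,b}Q$. By (4.2) and (4.4),

$$|\partial_v\Psi_n|\le C\ \text{ for large }n,\qquad\liminf\mathbb E\,\partial_v\Psi_n\ge\mu-C\mathfrak b(\rho), \tag{4.7}$$

where $C$ depends only on $d,\Lambda,A$.

*Step 7: integration by parts.* Choose $\varphi\in C^1$ with $|\varphi(x)|\le|x|\wedge\sqrt L$, $0\le\varphi'\le1$, and $\varphi'=1$ on $[-\sqrt L/2,\sqrt L/2]$. For an estimator $\hat\Psi$, put $\mathcal E=\sqrt n(\hat\Psi-\Psi_n)$ and $r_n=\mathbb E[\mathcal E^2\wedge L]$.

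The integral in $\theta$ of $\sum_k\partial_{\theta_k}\cdot\big(\Pi(\theta)\,\mathbb E_\theta[v_k\varphi(\mathcal E)]\big)$ is zero. The likelihood is the product of the block densities, whose scores are bounded in $L^2$. Therefore

$$\mathbb E[\varphi'(\mathcal E)\,\partial_v\Psi_n]=\frac1{\sqrt n}\,\mathbb E\Big[\varphi(\mathcal E)\Big(\sum_{j,k}v_k\cdot S_{j,k}+\partial_v\log\Pi\Big)\Big].$$

Also $\mathbb P(\varphi'(\mathcal E)\ne1)\le4r_n/L$. Given $\eta'>0$, choose $m$ large and then $\rho$ small. The Cauchy–Schwarz inequality and (4.5)–(4.7) give, for large $n$ and every estimator,

$$\mu-\eta'-Cr_n/L\le\sqrt{r_n\,(\mu/2+\eta')}.$$

If $r_n\le2\mu$, this implies $r_n\ge2\mu-C\eta'-C_0/L$; otherwise that bound is trivial. By Step 6 we may replace $\Psi_n$ by $\Psi$. The maximal risk is at least the Bayes risk, so (4.1) follows.

For $w=w^{\rm s}$, use no active cells, and call block $j$ good if $|Y_{t_j}|\le1/\rho$. Then (4.4) holds with $q=1$, and the rest of the proof is unchanged. ∎

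### 4.3. Proof of Theorem 3.2(i)–(iii)

The upper bounds follow from part (iv).

For the lower bounds, fix $L$ and $\eta$. By Lemma 2.2(i), we can replace $b$ by a drift in $C_c^\infty$ at the price of an error at most $\eta$ in $\mathcal R_{n,L}$, uniformly in $n$ and $H$.

Mollify an element of $\mathcal U$, and take a convex combination with a small weight on $\mathrm{Id}$. This gives $a_0\in\mathcal U$ as in Proposition 4.1, with Hölder constant smaller than $H$. By Step 1 above, $\mathbb E_{a,b}Q\to\mathbb E_{a_0,b}Q$ uniformly on $\Theta_n$. Hence, whenever $\Theta_n\subset\mathcal U$ for large $n$,

$$\liminf_n\inf_{\hat\Psi}\mathcal R_{n,L}(\hat\Psi,\mathcal U)\ge\kappa_w-C(\eta+1/L),$$

where $C$ depends only on $d,\Lambda,A$.

The inclusion always holds for $w^{\rm s}$. It holds for $w^{\rm f}$ when $\alpha<1/6$ and $\beta<1/2$. This proves (i), (ii) and the first part of (iii).

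If $\alpha\le1/6$ and $\beta\le1/2$, take $a_0=\mathrm{Id}$ and $w=w^{\rm f}$. The Hölder constants in Proposition 4.1 remain bounded, so $\Theta_n\subset\Theta$ once $H$ exceeds a number depending on $L$ and $\eta$. The risk increases with $L$, so the second part of (iii) follows. ∎

## 5. Examples

*Langevin dynamics.* Take $\sigma=\sqrt2\,s(x)$ and $b=-s(x)^2y-\nabla V(x)$, with $V$ of class $C^1$ and bounded below. This is the fluctuation-dissipation model of [2, Section 5] at unit temperature. Since $a$ does not depend on the velocity, we may take $\beta=1$. So $\hat\Sigma^{\rm s}$ has the limit (1.2) as soon as $s$ is symmetric, bounded, uniformly elliptic and Hölder continuous with any positive exponent.

*Ordinary Hölder classes.* If $\alpha=\beta$, the minimax constant is $1$ above the exponent $1/6$ and $1+2/\sqrt3\approx2.155$ below it. In particular, below $1/6$ no estimator keeps, uniformly over the class, the relative variance $2$ that the estimator of [2] has for smooth coefficients.

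*Confidence intervals.* Let $d=1$. The proof of (3.10) and Lemma 2.2 show that $\hat Q_1\to2\int_0^1\sigma^4(Z_s)\,ds$ in probability. For regular exponents, Theorem 3.1 then gives the asymptotic $95\%$ confidence interval

$$\hat\Sigma^{\rm s}_1\pm1.96\sqrt{\hat Q_1/n}$$

for $\Sigma_1$. It is shorter by a factor $\sqrt2$ than the interval based on disjoint double increments. The interval $\hat\Sigma^{\rm f}_1\pm1.96\sqrt{\kappa\hat Q_1/n}$ is valid for all positive exponents.
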